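\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hb}{\mathcal{H}_{\beta}}
\newcommand{\Tc}{T_{\text{convex}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{A Complexity Transition in the Probability Density Theory of Spin-Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ising spin-glass can be rewritten exactly as a Boltzmann distribution over continuous variables. Hartnett and Mohseni showed that the resulting Hamiltonian density is convex above a temperature $\Tc$, and that a pair of critical points is created when this temperature is crossed. We prove that for the Sherrington-Kirkpatrick (SK) model the loss of convexity is a transition to exponential complexity. At any sufficiently small fixed distance $\tau$ below $\Tc$, the number of local minima is $\exp[(\frac{8}{81}\tau^6+O(\tau^7))N]$ with probability tending to one. The lower bound is attained by minima that are protected by extensive barriers and survive small changes of the couplings. The result describes a typical sample, rather than a disorder average, and it requires no replica assumption. A separate argument gives exponentially many local minima at every temperature below the diagonal shift used in the construction. That argument applies to independent Gaussian couplings with bounded row variance, including random restricted Boltzmann machines.
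\end{abstract}

\section{Introduction}

Spin-glasses are the standard setting in which to study how pairwise interactions produce rugged energy landscapes. The number of local minima of such a landscape, and the depth of the wells around them, matter in optimization, inference and the theory of neural networks. Many algorithms in these areas act on continuous variables. It is therefore useful to have an exact continuous description of the Ising Hamiltonian
\begin{equation}
H=-\sum_{i<j}J_{ij}s_is_j\,,\qquad s\in\{-1,1\}^N .
\end{equation}

Building on the relaxation of Ref.~\cite{zhang}, Hartnett and Mohseni \cite{hm} gave such a description in terms of a Hamiltonian density $\Hb(x)$ on $\mathbb{R}^N$. Their main result on this landscape is that it is convex above $\Tc=\lambda_N(J)+\Delta$, where $\lambda_N(J)$ is the largest eigenvalue of $J$ and $\Delta$ is a diagonal shift. At $\Tc$ the origin becomes unstable and two new critical points appear. They left open the description of the critical points below $\Tc$, and suggested the SK model as a place to attempt it.

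Much of the subsequent progress has concerned sampling. The convexity criterion corresponds to the spectral condition of Refs.~\cite{bb,ekz}, which for the SK model reads $T>4$. Rapid mixing of Glauber dynamics has since been shown for $T>2$ \cite{wang}, and a spectral gap for all $T>1$ \cite{openai}. Thus $\Tc$ is not a threshold for sampling. These results do not describe the critical points of $\Hb$.

The critical points solve the naive mean-field equations \cite{bsy} with a self-coupling. Such equations have been studied with non-rigorous methods in spin-glass theory \cite{tn} and for analog neural networks \cite{wmw}. The closest earlier work is that of Yamamura, Mabuchi and Ganguli \cite{ymg}, whose replica and cavity calculations predict a rough phase for the SK model with a quartic single-site potential. For the Thouless-Anderson-Palmer (TAP) equations, Bray and Moore \cite{bm} predicted that the complexity sets in as the sixth power of the distance to the spin-glass transition. Rigorous work on related non-spherical landscapes has mostly addressed the \emph{expected} number of critical points \cite{fmm,bbm,bcg,boursier,mw}, which gives only an upper bound for a typical sample. Matching second moments are known for spherical models \cite{subag,bs}, and gapped local optima have been constructed on the discrete hypercube \cite{dgz,mss}. We know of no earlier proof that $\Hb$, or a comparable soft-spin SK energy, typically has exponentially many minima just past its convexity threshold.

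We prove this here, and we determine both the exponent and the amplitude with which the complexity sets in. We also prove exponential complexity for all $T<\Delta$. An intermediate range of temperatures is not covered by either result.

The paper is organized as follows. Sec.~\ref{sec:density} recalls the Hamiltonian density and reduces it to a soft-spin energy. Sec.~\ref{sec:near} presents the main result, and Sec.~\ref{sec:low} treats low temperatures. Sec.~\ref{sec:discussion} discusses what remains open. The appendices contain the full proof of the main result.

\section{The Hamiltonian density}\label{sec:density}

We work in zero external field. Let $\beta=1/T$, and let $\tilde J=J+\Delta\,\mathbf{1}$ be positive definite. The Hamiltonian density of Ref.~\cite{hm} is
\begin{equation}
\Hb(x)=\frac12x^T\tilde Jx-T\sum_i\ln\big[2\cosh\big(\beta(\tilde Jx)_i\big)\big]\,.
\end{equation}
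Its Hessian is an inconvenient function of $J$, so we pass to the soft-spin energy on $(-1,1)^N$,
\begin{equation}
F(x)=\sum_iV(x_i)-\frac12x^TJx\,,\qquad V(x)=T\,I(x)-\frac{\Delta}{2}x^2\,,
\end{equation}
where $I(x)=\frac{1+x}{2}\ln\frac{1+x}{2}+\frac{1-x}{2}\ln\frac{1-x}{2}$. With $a:=T-\Delta$, the derivatives of $V$ are
\begin{equation}\label{eq:uD}
u(x):=V'(x)=ax+T\Big(\frac{x^3}{3}+\frac{x^5}{5}+\cdots\Big)\,,\qquad D(x):=V''(x)=a+\frac{Tx^2}{1-x^2}\,.
\end{equation}
Scalar functions act on vectors coordinatewise. Thus $\nabla F=u(x)-Jx$ and $\nabla^2F=\diag D(x)-J$.

We say that a local minimum has \emph{depth at least $B$} if every continuous path from it to another critical point rises at least $B$ above it. The following is an instance of Toland duality \cite{toland}.

\begin{proposition}\label{prop:dual}
The functions $\Hb$ and $F$ have the same critical points and the same local minima. A local minimum of depth at least $B$ for $F$ has depth at least $B$ for $\Hb$.
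\end{proposition}

\begin{proof}
Both critical point equations read $x=m(x)$, where $m(x):=\tanh(\beta\tilde Jx)$. Consider the function $\frac12x^T\tilde Jx-m^T\tilde Jx+T\sum_iI(m_i)$ of two variables. Its minimum over $m$ is $\Hb(x)$, attained at $m(x)$. Its minimum over $x$ is $F(m)$, attained at $x=m$. Hence
\[
F(m(x))\le\Hb(x)\,,\qquad \Hb(m)\le F(m)\,,
\]
with equality at critical points. Since $m(\cdot)$ is continuous and fixes the critical points, the local minima agree. The same map sends a path between critical points to a path with the same endpoints, along which $F$ is no larger than $\Hb$ was.
\end{proof}

\section{Geometry of the energy landscape near the convexity transition}\label{sec:near}

In the SK model the $J_{ij}$ with $i<j$ are independent $\mathcal{N}(0,1/N)$ variables, and $J_{ii}=0$. The extreme eigenvalues of $J$ converge to $\pm2$. We fix any $\Delta>2$, so that $\tilde J$ is positive definite with high probability and $\Tc\to2+\Delta$. Write
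\begin{equation}
T=2+\Delta-\tau\,,
\end{equation}
and let $\mathcal{M}$ be the number of local minima of $\Hb$. For fixed $\tau<0$, convexity gives $\mathcal{M}=1$ with high probability. Our main result describes the other side of the transition.

\begin{proposition}[Main result]\label{prop:main}
Fix $\Delta>2$. There are constants $\tau_0,C>0$ such that the following hold for every fixed $\tau\in(0,\tau_0)$.
\begin{enumerate}
\item[(a)] With probability tending to one as $N\to\infty$,
\begin{equation}\label{eq:main}
\Big|\frac1N\ln\mathcal{M}-\frac{8}{81}\tau^6\Big|\le C\tau^7 .
\end{equation}
\item[(b)] There is $c=c(\tau,\Delta)>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, the Hamiltonian density has at least $\exp[(\frac{8}{81}\tau^6-C\tau^7)N]$ local minima of depth at least $cN$. On the same event this remains true when $J$ is replaced by any symmetric matrix $J'$ with operator norm $\|J'-J\|\le c$.
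\end{enumerate}
\end{proposition}

The convexity temperature is therefore the exact point at which the landscape passes from one minimum to exponentially many. The pair of critical points found in Ref.~\cite{hm} is the first bifurcation at fixed $N$, whereas Eq.~\ref{eq:main} describes the limit $N\to\infty$ at fixed $\tau$. Part (b) also covers the sample-dependent shift $\Delta=\epsilon-\lambda_1(J)$ of that paper, where $\epsilon>0$ is fixed and $\lambda_1$ is the smallest eigenvalue, because this shift differs from $2+\epsilon$ by $o(1)$.

The amplitude $8/81$ does not depend on $\Delta$. It agrees with the Bray-Moore prediction for the TAP equations \cite{bm}, although the equations here have no Onsager term and the transition occurs at $T>4$, far above the spin-glass temperature $T=1$. We now outline the proof.

\subsection{Upper bound}

The Kac-Rice formula bounds the number of minima whose coordinates have a given empirical distribution. The resulting exponent has the form $\theta^2-\KL$, where $\theta$ is a scalar and $\KL$ is the relative entropy of the rescaled cavity fields with respect to a Gaussian. A change of variables, combined with the stability of the Hessian, reduces this exponent to
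\begin{equation}
\omega\theta^2-\frac23\theta^3+O(\tau^7)\,,\qquad \omega:=\frac23\tau^2 .
\end{equation}
The maximum over $\theta\ge0$ is $\omega^3/3=\frac{8}{81}\tau^6$. The details are in Appendix~\ref{app:upper}.

\subsection{Lower bound}

The gradients of $F$ at two points satisfy a linear constraint, because $J$ is symmetric. Their joint Gaussian law is therefore degenerate, and the usual two-point Kac-Rice formula is unavailable. We instead compute two moments of the \emph{volume} of approximate critical points around which $F$ is strongly convex.

We restrict to points at which $u(x_i)-Gx_i$ has a Gaussian empirical distribution, for a carefully chosen constant $G$. This choice loses only $O(\tau^7)$ in the exponent, and it turns the second moment into an entropy inequality for couplings of two Gaussians. We prove that inequality for all overlaps in Appendix~\ref{app:two}. Gaussian concentration then raises the probability of success from $e^{-o(N)}$ to $1-e^{-cN}$ (Appendix~\ref{app:lower}).

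Several of these steps follow earlier work. Combining a second moment with concentration goes back to Frieze \cite{frieze}. Approximate critical points are central to Ref.~\cite{hs}, and Gaussian comparison was used to bound TAP Hessians in Ref.~\cite{cfm}.

\section{Geometry of the energy landscape at low temperature}\label{sec:low}

For $T<\Delta$ the potential $V$ is a double well, and a much shorter argument is available. It does not need a mean-field interaction graph.

\begin{proposition}\label{prop:low}
Let $J$ be symmetric with zero diagonal. Suppose that its entries above the diagonal are independent centered Gaussians with $\sum_j\Var J_{ij}\le1$ for every $i$. For $0<T<\Delta$ there is $c=c(T,\Delta)>0$ such that, with probability at least $1-2e^{-cN}$, the function $F$ has local minima with at least $e^{cN}$ distinct sign patterns. The same holds for $\Hb$ whenever $\tilde J$ is positive definite.
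\end{proposition}

\begin{proof}
Since $a<0$, we can choose $x_*\in(0,1)$ with $u(x_*)<0$. Put $\lambda=x_*|u(x_*)|/2$ and $\Omega=\{x:x_*\le|x_i|\le1\text{ for all }i\}$. For a uniformly random $\sigma\in\{-1,1\}^N$, independent of $J$, define
\[
M(t)=\max_{x\in\Omega}\Big[-F(x)+t\sum_i\sigma_i\sgn x_i\Big]\,,\qquad 0\le t\le\lambda\,.
\]

Every maximizer is a local minimum of $F$. Indeed, $|x_i|=1$ is impossible because $u(\pm1)=\pm\infty$. If $x_i=x_*$, optimality gives $(Jx)_i\le u(x_*)$. Reflecting $x_i$ then lowers $F$ by at least $4\lambda$ and changes the bias by at most $2\lambda$, a contradiction. The case $x_i=-x_*$ is symmetric. So the maximizer is interior to $\Omega$, where the bias is locally constant.

Next we show that the maximizer is correlated with $\sigma$. Let $M_\pm$ be the maximum over $\pm x_i>0$ with the $i$-th bias term omitted, and let $f=M_+-M_-$. If $|f|<2t$, then $\sgn x_i=\sigma_i$. If $|f|>2t$, then $\sgn x_i=\sgn f$, and $f$ is independent of $\sigma_i$. As a function of the standardized Gaussians in row $i$, $f$ is odd and $2$-Lipschitz. Gaussian isoperimetry \cite{ledoux} therefore gives $\mathbb{P}(|f|<2t)\ge2\Phi(t)-1$, where $\Phi$ is the standard normal distribution function. Since $M'(t)=\sum_i\sigma_i\sgn x_i$ for almost every $t$,
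\[
\E[M(\lambda)-M(0)]\ge c_1N\,,\qquad c_1:=\int_0^\lambda(2\Phi(t)-1)\,dt>0\,.
\]

The quantity $\E_\sigma M(\lambda)-M(0)$ is a $\sqrt{2N}$-Lipschitz function of the standardized couplings. It thus exceeds $c_1N/2$ with probability at least $1-2e^{-c_1^2N/16}$. On the other hand, if $\mathcal{S}$ is the set of sign patterns of the local minima in $\Omega$, then
\[
\E_\sigma M(\lambda)-M(0)\le\lambda\,\E_\sigma\max_{s\in\mathcal{S}}\sigma\cdot s\le\lambda\sqrt{2N\ln|\mathcal{S}|}\,.
\]
Hence $\ln|\mathcal{S}|\ge c_1^2N/(8\lambda^2)$. The last claim follows from Proposition~\ref{prop:dual}.
\end{proof}

For the SK model this covers every $T\le2$, and in particular the whole spin-glass phase. After a change of energy units it also applies to the random restricted Boltzmann machines of Ref.~\cite{hm} at any fixed ratio of layer sizes.

\section{Discussion}\label{sec:discussion}

The convexity temperature leaves no trace in the free energy \cite{hm}, and it is not an obstacle to sampling the SK model. We have shown that it nevertheless marks a sharp transition of the continuous landscape. Above $\Tc$ there is one minimum. Just below it a typical sample has $\exp[(\frac{8}{81}\tau^6+O(\tau^7))N]$ minima, and to this accuracy the count is already attained by minima with extensive barriers. A descent method started in one of these wells stays there, even though the spin system is deep in its paramagnetic phase.

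The results have limits. The constant $\tau_0$ is not explicit, and we prove no exponential lower bound for $\Delta\le T\le2+\Delta-\tau_0$. Our two-replica inequality is perturbative in $\tau$, while the argument of Sec.~\ref{sec:low} needs a double well. We expect the complexity to be positive throughout the intermediate range, as predicted for the quartic potential in Ref.~\cite{ymg}. We have also not shown that $N^{-1}\ln\mathcal{M}$ converges at fixed $\tau$, and we have not counted saddles or included an external field.

\appendix

\section{Spectrum of the Hessian}\label{app:spectrum}

In all appendices $a=2-\tau$, $\omega=\frac23\tau^2$, and $\tau$ is small. The constants in $C$ and $O(\cdot)$ depend only on $\Delta$, while $o(\cdot)$ refers to $N\to\infty$ at fixed $\tau$. We write $\gamma$ for the standard Gaussian law, $\gamma_\rho$ for the standard bivariate Gaussian with correlation $\rho$, and $\hat\nu_x$ for the empirical law of the coordinates of $x$. By Proposition~\ref{prop:dual} we may work with $F$.

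For a law $\nu$ on $(-1,1)$ with $\nu(u^2)<\infty$, define
\begin{equation}
L(G)=\nu[\ln(D-G)]+\frac{G^2}{2}\,,\qquad G<a\,.
\end{equation}
This is finite because $\ln D\le C(1+|u|)$. Its derivative $L'(G)=G-\nu[(D-G)^{-1}]$ is strictly concave. For $p=a-G\in[\frac12,2]$ we will use
\begin{equation}\label{eq:chi}
\frac1p-\frac{1}{D(x)-G}=\frac{Tx^2}{p\,(p+(T-p)x^2)}\in\Big[\frac{Tx^2}{p^2}-Cx^4,\ \frac{Tx^2}{p^2}\Big]\,.
\end{equation}

Let $\mathfrak{m}_\nu$ be the free convolution of the law of $D$ with the semicircle law on $[-2,2]$. It depends weakly continuously on $\nu$. Its Stieltjes transform $g(\zeta)=\int(\lambda-\zeta)^{-1}d\mathfrak{m}_\nu(\lambda)$ solves
\begin{equation}\label{eq:pastur}
g(\zeta)=\nu\big[(D-\zeta-g(\zeta))^{-1}\big]\,.
\end{equation}
Pastur's theorem \cite{pastur} states that if deterministic vectors satisfy $\hat\nu_x\to\nu$, then the spectral distribution of $\diag D(x)-J$ converges in probability to $\mathfrak{m}_\nu$. The same is true with a GOE matrix in place of $J$.

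\begin{lemma}\label{lem:det}
If $\mathfrak{m}_\nu$ is supported in $[0,\infty)$, then $L'$ has a zero. Its smallest zero $g$ satisfies
\[
0<g\le1\,,\qquad \nu[(D-g)^{-2}]\le1\,,\qquad \int\ln\lambda\,d\mathfrak{m}_\nu(\lambda)=L(g)\,.
\]
\end{lemma}

\begin{proof}
The imaginary part of Eq.~\ref{eq:pastur} gives $\nu[|D-\zeta-g(\zeta)|^{-2}]\le1$, and hence $|g(\zeta)|\le1$. Since $D\ge a>1$, these relations extend to $\zeta=-t<0$, and then to the limit $g=\lim_{t\downarrow0}g(-t)$. Thus $L'(g)=0$ and $L''(g)\ge0$, so $g$ is the smallest zero. The functions $\int\ln(\lambda+t)\,d\mathfrak{m}_\nu$ and $\nu[\ln(D+t-g(-t))]+g(-t)^2/2$ both have derivative $g(-t)$. Both equal $\ln t$ up to a vanishing error as $t\to\infty$. They therefore coincide, and we let $t\downarrow0$.
\end{proof}

The set $\mathcal{P}=\{\nu:\nu(u^2)\le5\}$ is weakly compact, and Pastur's theorem holds uniformly on it.

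\begin{lemma}\label{lem:unif}
Let $f(\lambda)$ be $\min(1,\max(-\lambda,0))$, or $\ln\max(\lambda,\delta)$ for some $\delta>0$. Then $\nu\mapsto\mathfrak{m}_\nu(f)$ is continuous on $\mathcal{P}$, and in probability
\[
\sup_{x:\,\hat\nu_x\in\mathcal{P}}\Big|\frac1N\tr f(\nabla^2F(x))-\mathfrak{m}_{\hat\nu_x}(f)\Big|\to0\,.
\]
\end{lemma}

\begin{proof}
First let $f$ be Lipschitz and constant outside a compact interval. By compactness, the expectation of $N^{-1}\tr f$ is uniformly close to $\mathfrak{m}_{\hat\nu_x}(f)$. This trace is an $O(1/N)$-Lipschitz function of the standardized couplings, so a deviation of fixed size has probability $e^{-\Omega(N^2)}$. Capping the $D(x_i)$ at a large constant $K$ is a perturbation of rank at most $CN/\ln^2K$. Rounding the capped values to a fine grid is a perturbation of small norm. Only $e^{O(N)}$ diagonal matrices remain, and a union bound applies.

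For the logarithm, note that the ordered eigenvalues differ from the ordered $D(x_i)$ by at most $\|J\|$. Since $\ln D\le C(1+|u|)$, the upper tail is uniformly integrable over $\mathcal{P}$, both at finite $N$ and for $\mathfrak{m}_\nu$.
\end{proof}

\section{Upper bound on the complexity}\label{app:upper}

\subsection{Reduction to a variational problem}

Let $\mathcal{K}$ be the compact set of $\nu\in\mathcal{P}$ for which $\nu(xu)\le2\nu(x^2)$ and $\mathfrak{m}_\nu$ is supported in $[0,\infty)$. For $\nu\in\mathcal{K}$ put $q=\nu(x^2)$ and $\mu=\nu(xu)/q$. Here $q>0$, since $\nu=\delta_0$ gives a semicircle centered at $a<2$.

A local minimum has $u(x)=Jx$ and $\nabla^2F\succeq0$. By $\|J\|\to2$ and Lemma~\ref{lem:unif}, any given neighborhood of $\mathcal{K}$ in $\mathcal{P}$ contains the empirical laws of all local minima with high probability.

For fixed $x$, write $q_x=|x|^2/N$. The Gaussian vector $Jx$ has covariance $q_x\mathbf{1}+xx^T/N-2\diag(x_i^2)/N$, which lies between $(q_x-2/N)\mathbf{1}$ and $q_x\mathbf{1}+xx^T/N$. Its density at $u(x)$ therefore obeys
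\begin{equation}\label{eq:dens}
\wp_x\le\big(2\pi(q_x-2/N)\big)^{-N/2}\exp\Big[-\frac{|u(x)|^2}{2q_x}+\frac{(x\cdot u(x))^2}{4Nq_x^2}\Big]\,.
\end{equation}
Let $O$ be a Borel set on which $q_x$ is bounded below. By the weighted Kac-Rice formula \cite[Thm.~6.4 and Prop.~6.5]{aw}, the expected number of critical points in $O$ with $|\det\nabla^2F|<M$ is at most $M\int_O\wp_x\,dx$.

Fix $\delta>0$. Each $\nu\in\mathcal{K}$ has a neighborhood in $\mathcal{P}$ on which the following three bounds hold.
\begin{itemize}
\item By Lemmas~\ref{lem:det} and \ref{lem:unif}, with high probability every local minimum with empirical law in the neighborhood has $\det\nabla^2F<e^{N(L(g)+\delta)}$.
\item By Sanov's theorem \cite{dz}, the corresponding set of $x$ has volume at most $e^{N(h(\nu)+\delta)}$, where $h$ is the differential entropy. If $h(\nu)=-\infty$, the exponent can be made arbitrarily negative.
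\item The exponent of Eq.~\ref{eq:dens} exceeds its value at $\nu$ by at most $\delta N$. This is because $q$ and $\nu(xu)$ are continuous on $\mathcal{P}$, and $\nu(u^2)$ is lower semicontinuous.
\end{itemize}
A finite cover and Markov's inequality give $N^{-1}\ln\mathcal{M}\le\max(0,\sup_{\mathcal{K}}\Sigma)+4\delta$ with high probability, where
\[
\Sigma(\nu)=h(\nu)-\frac12\ln(2\pi q)-\frac{\nu(u^2)}{2q}+\frac{\mu^2}{4}+L(g)\,.
\]

\subsection{Solution near the transition}

Fix $\nu\in\mathcal{K}$ with $\Sigma(\nu)>0$, and let $\E$ denote expectation under $\nu$. Set
\[
X=\frac{x}{\sqrt q}\,,\quad Y=\frac{u-gx}{\sqrt q}\,,\quad \chi=\frac{dX}{dY}=\frac{1}{D-g}\,,\quad b=\E XY=\mu-g\,,\quad\theta=\frac{b-g}{2}\,.
\]
Lemma~\ref{lem:det} gives $\E\chi=g$ and $\E\chi^2\le1$. Changing variables from $x$ to $Y$ in the entropy yields
\begin{equation}\label{eq:sigma}
\Sigma=\theta^2-\KL(Y\|\gamma)\,.
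\end{equation}

\emph{A priori bounds.} Put $\epsilon=1-g\ge0$ and $p=a-g=1+\epsilon-\tau$. From $a\le\mu\le2$ and Eq.~\ref{eq:uD},
\begin{equation}\label{eq:x4}
T\,\E x^4\le3\tau q\,,\qquad Tq\le3\tau\,,\qquad-\tau/2\le\theta\le\epsilon\,.
\end{equation}
Eq.~\ref{eq:chi} then gives $\Var\chi=O(\tau^2)$ and $g=1/p-Tq/p^2+O(\tau^2)$. Multiplying the latter by $p$,
\begin{equation}\label{eq:eps}
\epsilon^2+\tau g=Tq/p+O(\tau^2)\,.
\end{equation}
In particular $\epsilon=O(\sqrt\tau)$.

The map $Y\mapsto Y-\theta X$ is increasing, so
\[
0\le\KL(Y-\theta X\|\gamma)=\KL(Y\|\gamma)-\theta b+\frac{\theta^2}{2}-\E\ln(1-\theta\chi)\,.
\]
Inserting this in Eq.~\ref{eq:sigma} and expanding the logarithm,
\begin{equation}\label{eq:cubic}
\Sigma\le-\frac{\theta^2}{2}(1-\E\chi^2)+\frac{\theta^3}{3}\E\chi^3+O(\theta^4)\,.
\end{equation}
Here $g^3\le\E\chi^3\le1/p\le1+2\tau$, so $\Sigma>0$ forces $\theta>0$. Moreover $1-\E\chi^2=2\epsilon-\epsilon^2-\Var\chi$ and $\theta\le\epsilon$. Positivity of the right side of Eq.~\ref{eq:cubic} therefore forces $\epsilon=O(\tau^2)$. Eqs.~\ref{eq:sigma} and \ref{eq:eps} now give
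\[
0<\theta=O(\tau^2)\,,\qquad\KL(Y\|\gamma)=O(\tau^4)\,,\qquad Tq=\tau+O(\tau^2)\,.
\]

\emph{Sharp bounds.} By Eqs.~\ref{eq:chi} and \ref{eq:x4},
\begin{equation}\label{eq:varchi}
\Var\chi\le\frac{T^2\E x^4}{p^4}-\Big(\frac1p-g\Big)^2\le2\tau^2+O(\tau^3)=3\omega+O(\tau^3)\,.
\end{equation}
Eq.~\ref{eq:chi} also gives $\chi=1+O(\tau(1+Y^2))$. Hence, as functions of $Y$, we have $|X|\le2|Y|$ and $X^6=Y^6+O(\tau(1+Y^8))$. By Pinsker's inequality, the law of $Y$ is within $O(\tau^2)$ of $\gamma$ in total variation. Restricting to $|Y|\le\tau^{-1/6}$, we obtain $\E X^6\ge15-O(\tau)$. Consequently
\[
\E Y^2-b^2=\frac{\E(u-ax)^2}{q}-(\mu-a)^2\ge\frac{(Tq)^2}{9}\E X^6-\tau^2\ge\omega-O(\tau^3)\,.
\]

On the other hand, $\theta^2>\KL(Y\|\gamma)\ge\frac12(\E Y^2-1-\ln\E Y^2)$, so $\E Y^2\le1+2\theta+O(\tau^4)$. Since $b=1-\epsilon+2\theta$, the two estimates imply $2\epsilon\ge2\theta+\omega-O(\tau^3)$. Together with Eq.~\ref{eq:varchi}, this gives $1-\E\chi^2\ge2\theta-2\omega-O(\tau^3)$. Eq.~\ref{eq:cubic} becomes
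\[
\Sigma\le\omega\theta^2-\frac23\theta^3+O(\tau^7)\le\frac{\omega^3}{3}+O(\tau^7)\,.
\]
Taking $\delta=\tau^7$ proves the upper bound in Proposition~\ref{prop:main}(a).

\section{Lower bound on the complexity}\label{app:lower}

\subsection{The trial distribution}

For small $q>0$ and $p=a-G\in[\frac12,1]$, define an odd increasing function $\psi$ by
\begin{equation}\label{eq:psi}
u\big(\sqrt q\,\psi(z)\big)=\sqrt q\,\big(z+G\psi(z)\big)\,.
\end{equation}
Then $\psi'=1/(D-G)\in(0,1/p]$, with $D$ evaluated at $\sqrt q\,\psi$. Expectations of functions of a scalar $z$ are taken under $\gamma$. Set
\[
b=\E[z\psi]=\E\psi'\,,\qquad\eta=b-G\,,\qquad n(z)=\psi(z)-bz\,.
\]

\begin{lemma}\label{lem:trial}
For every $\alpha\in[\frac34,1]$ one can choose $q$ and $G$ so that $\E\psi^2=1$ and $\eta=\alpha\omega^2$. Uniformly in $\alpha$, this choice satisfies $p=1-\tau+O(\tau^2)$, $b=1+O(\tau^2)$, $G=1+O(\tau^2)$, and
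\begin{gather*}
\E n^2=1-b^2=\omega+O(\tau^3)\,,\qquad\E n'^2=3\omega+O(\tau^3)\,,\qquad|n'(z)|\le C\min(1,\tau(1+z^2))\,,\\
\E\psi'^2=1+2\omega+O(\tau^3)\,,\qquad\E\psi'^3=1+O(\tau)\,,\qquad\E[z^2\psi']=1-2\tau+O(\tau^2)\,.
\end{gather*}
\end{lemma}

\begin{proof}
The quantity $\E\psi^2$ is continuous and strictly decreasing in $p$. It is below $1$ at $p=1$, and above $1$ at $p=\frac12$ when $q$ is small. So $\E\psi^2=1$ defines a continuous function $p(q)$.

Eq.~\ref{eq:chi} gives $|\psi'-1/p|\le Cqz^2$. Hence $\psi=z/p+O(q|z|^3)$ and $p=1+O(q)$. A second use of Eq.~\ref{eq:chi} gives $\psi'=1/p-Tqz^2+O(q^2(1+z^4))$. Integrating and imposing $\E\psi^2=1$, we find $p=1-Tq+O(q^2)$ and
\[
\psi=z-\frac{Tq}{3}(z^3-3z)+O(q^2(1+|z|^5))\,,\qquad\psi'=1-Tq(z^2-1)+O(q^2(1+z^4))\,.
\]
Thus $\eta=b+p-a=\tau-Tq+O(q^2)$. The intermediate value theorem yields $\eta=\alpha\omega^2$ at some $Tq=\tau+O(\tau^2)$. The remaining claims follow from these expansions and from $\E\psi'^2=b^2+\E n'^2$.
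\end{proof}

Let $L$ now refer to the law of $\sqrt q\,\psi(z)$. For $0\le y\le3$, Lemma~\ref{lem:trial} gives
\begin{equation}\label{eq:Lprime}
L'(G-y\omega)=G-y\omega-\E\frac{\psi'}{1+y\omega\psi'}=\omega^2\big[1-\alpha-(y-1)^2+O(\tau)\big]\,.
\end{equation}
Choose $\alpha=1-A\tau$, with the constant $A$ large enough that $L'(g_1)>0$ at $g_1:=G-\omega$. Since $L'(G-3\omega)<0$, the smallest zero of $L'$ is $g=G-y\omega$ for some $y\in[1,3]$. Integrating Eq.~\ref{eq:Lprime},
\begin{equation}\label{eq:S}
S:=\frac{\eta^2}{4}+L(g)-L(G)=\omega^3\Big[\frac13+\frac{(y-1)^3}{3}+O(\tau)\Big]\ge\frac{8}{81}\tau^6-C\tau^7 .
\end{equation}
We also put $\ell=L(g)-L(G)+G^2/2$ and $\delta=\tau^7$, so that $\delta<S$.

\subsection{Strongly convex approximate critical points}

Until the last step we replace $J$ by a GOE matrix $W$, with $\E W_{ij}^2=(1+\delta_{ij})/N$. For $z\in\mathbb{R}^N$ define
\[
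x(z)=\sqrt q\,\psi(z)\,,\qquad R(z)=z+G\psi(z)-W\psi(z)=\nabla F(x(z))/\sqrt q\,.
\]
Let $\mathcal{A}$ be the set of $z$ whose empirical law is within $\epsilon_N$ of $\gamma$ in quadratic Wasserstein distance. We let $\epsilon_N\ge1/N$ tend to zero slowly enough that $\gamma^{\otimes N}(\mathcal{A})\to1$. Let $v$ be the volume of a ball of radius $\epsilon_N\sqrt N$ in $\mathbb{R}^N$, and let $B(z)=\{x'\in(-1,1)^N:|x'-x(z)|\le r_0\sqrt N\}$. We call $z\in\mathcal{A}$ \emph{good} if $|R(z)|\le\epsilon_N\sqrt N$ and
\begin{equation}\label{eq:good}
\nabla^2F\succeq\kappa\ \text{ on }B(z)\,,\qquad\det\frac{\partial R}{\partial z}\ge e^{N(\ell-\delta)}\,.
\end{equation}

\begin{lemma}\label{lem:good}
There are $\kappa,r_0\in(0,1)$, independent of $N$, such that Eq.~\ref{eq:good} holds with probability $1-o(1)$ conditionally on $R(z)=e$. This is uniform over $z\in\mathcal{A}$ and $|e|\le\epsilon_N\sqrt N$.
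\end{lemma}

\begin{proof}
Put $\hat z=z/\sqrt N$ and $\hat\psi=\psi(z)/|\psi(z)|$, and let $\Pi$ project onto $\hat\psi^\perp$. Conditionally, up to an error of norm $o(1)$,
\[
W=\Pi W'\Pi+K\,,\qquad K=\hat z\hat\psi^T+\hat\psi\hat z^T+(G-b)\hat\psi\hat\psi^T,
\]
where $W'$ is an independent GOE matrix. We must bound the supremum of $\xi^T(W-\diag D(x'))\xi$ over unit vectors $\xi$ and $x'\in B(z)$.

The Sudakov-Fernique inequality \cite{vitale} states that, of two Gaussian processes with equal means, the one with larger increments has the larger expected supremum. It lets us replace $w^TW'w$, where $w=\Pi\xi$, by $2|w|\,\Gamma\cdot w/\sqrt N$, where $\Gamma$ is a standard Gaussian vector. Indeed, the squared increment of the second process exceeds that of the first by
\[
\frac2N\big[(|w|^2-|w'|^2)^2+2(|w||w'|-w\cdot w')^2\big]\,.
\]
Now use the two inequalities
\[
\frac{2|w|\,\Gamma\cdot w}{\sqrt N}\le g_1\big(1-(\hat\psi\cdot\xi)^2\big)+\frac{(\Pi\Gamma\cdot\xi)^2}{Ng_1}\,,\qquad
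\xi^TK\xi-g_1(\hat\psi\cdot\xi)^2\le\frac{(\hat z\cdot\xi)^2}{b-\omega}\,.
\]
Replacing $\Pi\Gamma$ by $\Gamma$ costs $o(1)$ in expectation. It remains to bound the top eigenvalue of
\begin{equation}\label{eq:rank2}
v_1v_1^T+v_2v_2^T-\diag(D(x')-g_1)\,,\qquad v_1=\frac{\hat z}{\sqrt{b-\omega}}\,,\quad v_2=\frac{\Gamma}{\sqrt{Ng_1}}\,.
\end{equation}

Let $\chi_1=1/(D-g_1)$, which is bounded by $2$ and Lipschitz on $[-1,1]$. At $x'=x(z)$, the $2\times2$ matrix with entries $v_j^T\diag(\chi_1(x'))v_k$ converges in probability to a diagonal matrix. Its entries are
\[
\frac{\E[z^2\chi_1]}{b-\omega}\le\frac{\E[z^2\psi']}{b-\omega}=1-2\tau+O(\tau^2)<1\,,\qquad\frac{\E\chi_1}{g_1}=1-\frac{L'(g_1)}{g_1}<1\,.
\]
Moving $x'$ within $B(z)$ changes the entries by at most $CN^{-1}\sum_i|x_i'-x_i|(z_i^2+\Gamma_i^2)$. This is uniformly small for small $r_0$, because the $z_i^2$ and $\Gamma_i^2$ are uniformly integrable. So, with high probability, the $2\times2$ matrix has norm at most $1-4\kappa$ throughout $B(z)$, for some $\kappa>0$. The matrix in Eq.~\ref{eq:rank2} is then at most $-4\kappa\diag(D(x')-g_1)\preceq-2\kappa$. Its top eigenvalue is always at most $C(1+|\Gamma|^2/N)$, so the expected supremum is at most $-2\kappa+o(1)$. Gaussian concentration in $W'$ proves the first part of Eq.~\ref{eq:good}.

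For the second part, $\partial R/\partial z=\nabla^2F\,\diag\psi'(z)$. Perturbations of bounded rank or vanishing norm do not affect Pastur's theorem. By the first part, the spectrum and its limiting law lie in $[\kappa,\infty)$. Lemma~\ref{lem:det} and lower semicontinuity give $N^{-1}\ln\det\nabla^2F\ge L(g)-o(1)$ in probability. Finally, $|\ln\psi'(z)|\le C(1+|z|)$, so $N^{-1}\sum_i\ln\psi'(z_i)\to G^2/2-L(G)$.
\end{proof}

\subsection{Two moments of the volume}

Let $\mathcal{V}$ be the volume of the set of good $z$. The vector $W\psi$ has covariance $(|\psi|^2\mathbf{1}+\psi\psi^T)/N$. For $z\in\mathcal{A}$, its density at any point within $\epsilon_N\sqrt N$ of $z+G\psi$ equals
\[
(2\pi)^{-N/2}\exp\Big[-\frac N2(1+2Gb+G^2)+\frac N4(b+G)^2+o(N)\Big]\,.
\]
The volume of $\mathcal{A}$ is $(2\pi e)^{N/2}e^{o(N)}$. Lemma~\ref{lem:good} therefore gives
\begin{equation}\label{eq:first}
\E\mathcal{V}=v\,e^{N(\eta^2/4-G^2/2)+o(N)}=v\,e^{N(S-\ell)+o(N)}\,.
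\end{equation}

\emph{Near pairs.} If $z$ is good, then $\nabla F$ is injective on the convex set $B(z)$. The change of variables formula gives
\begin{equation}\label{eq:cell}
\mathrm{vol}\{z'\text{ good}:x(z')\in B(z)\}\le v\,e^{-N(\ell-\delta)}\,.
\end{equation}
Goodness is invariant under $z\mapsto-z$. Pairs with $x(z')\in B(z)\cup B(-z)$ thus contribute at most $(\E\mathcal{V})^2e^{-N(S-\delta)+o(N)}$ to $\E\mathcal{V}^2$.

\emph{Far pairs.} For the other pairs, let $\Xi$ be the $N\times2$ matrix with columns $\psi(z),\psi(z')$, and let $Z$ have columns $z,z'$. Put $U=Z+G\Xi$ and $Q=\Xi^T\Xi/N$, and let $Q_1$ be the symmetric part of $\Xi^TZ/N$. The inverse $Q^{-1}$ is bounded uniformly in $N$.

Let $P$ project onto the columns of $\Xi$. Then $PWP$ and $(\mathbf{1}-P)W\Xi$ are independent. The first is a $2\times2$ block with density proportional to $e^{-N\tr(PWP)^2/4}$. In an orthonormal basis, the second has $N-2$ independent $\mathcal{N}(0,Q)$ rows. If both residuals are at most $\epsilon_N\sqrt N$, then $W\Xi=U+o(\sqrt N)$, and the symmetry of $W$ forces $\Xi^TU/N=Q_1+GQ+o(1)$. Both $\tr(PWP)^2$ and $\tr(Q^{-1}U^TPU)/N$ then equal $\tr(Q^{-1}Q_1+G)^2+o(1)$. The probability of this event is thus at most
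\begin{align*}
&v^2(2\pi)^{-N}(\det Q)^{-N/2}\exp\Big[-\frac12\tr(Q^{-1}U^TU)+\frac N4\tr(Q^{-1}Q_1+G)^2+o(N)\Big]\\
&\qquad=v^2\prod_i\varphi_Q(z_i,z_i')\,\exp\Big[\frac N4\tr(Q^{-1}Q_1-G)^2-NG^2+o(N)\Big]\,,
\end{align*}
where $\varphi_Q$ is the density of $\mathcal{N}(0,Q)$.

The joint empirical law of $(z,z')$ approaches the set of couplings $\pi$ of two copies of $\gamma$. This set is compact in Wasserstein distance, and all the bilinear averages above are continuous in that distance. For a coupling $\pi$ define
\begin{equation}\label{eq:bpm}
\rho=\E_\pi[\psi(z)\psi(z')]\,,\qquad s=\frac12\E_\pi[\psi(z)z'+\psi(z')z]\,,\qquad b_\pm=\frac{b\pm s}{1\pm\rho}\,.
\end{equation}
The limiting eigenvalues of $Q^{-1}Q_1$ are $b_\pm$. Write $\varphi_Q$ as the standard Gaussian density times the exponential of a quadratic, and apply Sanov's upper bound. The far pairs then contribute at most
\[
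v^2\exp\Big[N\sup_{\pi:\,|\rho|<1}\Big(\frac14\sum_\pm(b_\pm-G)^2-G^2-\KL(\pi\|\gamma_\rho)\Big)+o(N)\Big]\,.
\]
By Lemma~\ref{lem:two} below, the supremum is at most $\eta^2/2-G^2$. Comparing with Eq.~\ref{eq:first}, we conclude that $\E\mathcal{V}^2\le e^{o(N)}(\E\mathcal{V})^2$.

\subsection{Passing to a typical sample}

By the Paley-Zygmund inequality, the set $\mathcal{E}$ of matrices $W$ with $\mathcal{V}\ge\E\mathcal{V}/2$ has probability at least $e^{-o(N)}$. For $W_0\in\mathcal{E}$, choose a maximal family of good points whose images $x(z)$ are more than $r_0\sqrt N$ apart. By Eqs.~\ref{eq:first} and \ref{eq:cell}, it has at least $e^{N(S-\delta)-o(N)}$ members.

Put $c_0=\kappa r_0/32$, and let $J'$ be any symmetric matrix with $\|J'-W_0\|\le c_0$. For each member $z$ of the family, the energy with couplings $J'$ has Hessian at least $\kappa/2$ on $B(z)$. Its gradient at $x(z)$ has norm at most $2c_0\sqrt N$. Its minimizer on the closure of $B(z)$ therefore lies within $r_0\sqrt N/4$ of $x(z)$. The minimizer is not on the boundary of the cube, since $u(\pm1)=\pm\infty$. These minimizers are distinct local minima. Each is the only critical point within distance $r_0\sqrt N/2$ of itself, and at that distance the energy is higher by at least $\kappa r_0^2N/16$.

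The Frobenius distance from $W$ to $\mathcal{E}$ is a $\sqrt{2/N}$-Lipschitz function of the standardized entries, and it vanishes with probability at least $e^{-o(N)}$. By Gaussian concentration, it is at most $c_0/3$ except with exponentially small probability. Realize $J$ as $W$ with its diagonal removed. Outside another exponentially small event, $\|J-W\|\le c_0/3$ and $\|J\|\le1+\Delta/2$. For small enough $c$, every $J'$ with $\|J'-J\|\le c$ is then within $c_0$ of $\mathcal{E}$, and $J'+\Delta\mathbf{1}$ is positive definite. Proposition~\ref{prop:dual} and Eq.~\ref{eq:S} give part (b) of Proposition~\ref{prop:main}, and hence the lower bound in part (a).

\section{The two-replica inequality}\label{app:two}

It remains to prove the following statement for the function $\psi$ of Lemma~\ref{lem:trial}.

\begin{lemma}\label{lem:two}
For small $\tau$, every coupling $\pi$ of two standard Gaussians with $|\rho|<1$ satisfies
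\[
\Psi:=\frac14\sum_\pm(b_\pm-G)^2-\frac{\eta^2}{2}-\KL(\pi\|\gamma_\rho)\le0\,.
\]
\end{lemma}

\begin{proof}
Suppose that $\Psi>0$. Then $\pi$ has finite relative entropy. Replacing $z'$ by $-z'$ if necessary, we may assume that $r:=\E_\pi zz'\in[0,1)$. Put
\[
t=\frac{s-b\rho}{1-\rho^2}\,,\qquad d_+=b_+-b=t(1-\rho)\,,\qquad d_-=b_--b=-t(1+\rho)\,.
\]
Then
\begin{equation}\label{eq:Psi}
\Psi+\KL(\pi\|\gamma_\rho)=\sum_\pm\Big(\frac{d_\pm^2}{4}+\frac{\eta d_\pm}{2}\Big)=\frac{t^2(1+\rho^2)}{2}-\eta\rho t\,.
\end{equation}
With $\Lambda=\KL(\pi\|\gamma_r)$ and $\lambda_\pm=(1\pm r)/(1\pm\rho)$, we also have
\begin{equation}\label{eq:split}
\KL(\pi\|\gamma_\rho)=\Lambda+\frac12\sum_\pm(\lambda_\pm-1-\ln\lambda_\pm)\,.
\end{equation}

\emph{Step 1: $\pi$ is nearly Gaussian.} Let $z_\pm=(z\pm z')/\sqrt2$ and $X_\pm=(\psi(z)\pm\psi(z'))/\sqrt2$. Then $\E_\pi X_\pm^2=1\pm\rho$ and $\E_\pi X_\pm z_\pm=b\pm s$. Since $\psi$ is odd and $0<\psi'\le1/p$, we have $pX_\pm^2\le X_\pm z_\pm$. Hence $b_\pm\ge p=1-O(\tau)$.

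The Cauchy-Schwarz inequality gives $\lambda_\pm\ge b_\pm^2$. When $b_\pm\ge1$, the corresponding term of Eq.~\ref{eq:split} is thus at least $\frac12(b_\pm-1)^2$. Writing $(\cdot)_+$ for the positive part and using $G=1+O(\tau^2)$,
\[
\frac12\sum_\pm(b_\pm-1)_+^2\le\KL(\pi\|\gamma_\rho)<\frac14\sum_\pm(b_\pm-G)^2\le\frac38\sum_\pm(b_\pm-1)_+^2+C\tau^2 .
\]
Therefore $\KL(\pi\|\gamma_\rho)\le C\tau^2$. In particular $\Lambda\le C\tau^2$ and $\lambda_\pm=1+O(\tau)$.

\emph{Step 2: $t$ is determined by $\rho$.} Define
\[
m=\frac12\E_\pi[zn(z')+z'n(z)]\,,\qquad k=\E_\pi[n(z)n(z')]\,,\qquad\omega_0=\E n^2=1-b^2 .
\]
Then $s=br+m$ and $\rho=b^2r+2bm+k$, so that
\begin{equation}\label{eq:alg}
r-\rho=\omega_0r-k-2bm\,,\qquad s-b\rho=b(\omega_0r-k)+(1-2b^2)m\,.
\end{equation}
Under $\gamma_r$ we would have $m=0$ and $k=k_0:=\sum_jn_j^2r^j$, where the $n_j$ are the normalized Hermite coefficients of $n$. Only odd $j\ge3$ occur, and for these
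\[
1\le\frac{1-r^{j-1}}{1-r^2}\le\frac{j-1}{2}\,.
\]
By Lemma~\ref{lem:trial}, both $\sum_jn_j^2$ and $\sum_jn_j^2(j-1)/2=(\E n'^2-\E n^2)/2$ equal $\omega+O(\tau^3)$. Hence
\begin{equation}\label{eq:k0}
\omega_0r-k_0=\omega\,r(1-r^2)(1+O(\tau))\,.
\end{equation}

To compare $\pi$ with $\gamma_r$, consider
\[
f_1=\frac{(z-z')(n(z)-n(z'))}{2(1-r)}\,,\qquad f_2=\frac{(n(z)-n(z'))^2}{2(1-r)}\,.
\]
Their expectations under $\pi$ are $-m/(1-r)$ and $(\omega_0-k)/(1-r)$. The variable $w=(z-z')/\sqrt{2(1-r)}$ is standard normal under $\gamma_r$. By the bound on $n'$, each $f=f_j$ satisfies
\[
|f|\le C\min\big(1,\tau(1+z^2+z'^2)\big)\,w^2 .
\]
For $|y|$ below a fixed constant, Taylor's theorem and the Cauchy-Schwarz inequality then give $\ln\E_{\gamma_r}e^{yf}\le y\,\E_{\gamma_r}f+Cy^2\tau^2$. We combine this with the entropy inequality $y\,\E_\pi f\le\Lambda+\ln\E_{\gamma_r}e^{yf}$ and optimize over $y$. Since $\Lambda\le C\tau^2$, the result is
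\begin{equation}\label{eq:dev}
|m|+|k-k_0|\le C(1-r)(\tau\sqrt\Lambda+\Lambda)\le C(1-r)\tau\sqrt\Lambda\,.
\end{equation}
As $(1-r^2)/(1-\rho^2)=\lambda_+\lambda_-=1+O(\tau)$, Eqs.~\ref{eq:alg}--\ref{eq:dev} imply
\[
t=\omega r(1+O(\tau))+O(\tau\sqrt\Lambda)\,,\qquad\rho=r+O(\tau^2r+\tau\sqrt\Lambda)\,.
\]
By Eq.~\ref{eq:Psi} and $\Psi>0$, we have $\Lambda\le2t^2+\eta^2\rho^2\le C(\tau^4r^2+\tau^2\Lambda)$. Thus $\Lambda\le C\tau^4r^2$, and
\begin{equation}\label{eq:t}
\rho\ge0\,,\qquad t=\omega\rho\,(1+O(\tau))\,.
\end{equation}

\emph{Step 3: a sharp change of variables.} Put $\theta_\pm=d_\pm/2$, which is $O(\tau^2)$. The map $z_\pm\mapsto z_\pm-\theta_\pm X_\pm$ is a diffeomorphism of the plane. Its Jacobian determinant is
\[
\frac12\Big[(1-\theta_+\psi'(z))(1-\theta_-\psi'(z'))+(1-\theta_-\psi'(z))(1-\theta_+\psi'(z'))\Big]\,.
\]
By the arithmetic-geometric mean inequality, the expected logarithm of the determinant is at least $\sum_\pm\E\ln(1-\theta_\pm\psi')$. This quantity depends only on the marginals of $\pi$. The image of $\pi$ has nonnegative relative entropy with respect to $\gamma_\rho$, and so
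\[
\KL(\pi\|\gamma_\rho)\ge\sum_\pm\Big[\theta_\pm b_\pm-\frac{\theta_\pm^2}{2}+\E\ln(1-\theta_\pm\psi')\Big]\,.
\]
Expanding the logarithm and inserting the result in Eq.~\ref{eq:Psi},
\[
\Psi\le\sum_\pm\Big[\frac\eta2d_\pm+\frac{\E\psi'^2-1}{8}d_\pm^2+\frac{\E\psi'^3}{24}d_\pm^3+O(d_\pm^4)\Big]\,.
\]
The sums of the first three powers of $d_\pm$ are $-2\rho t$, $2t^2(1+\rho^2)$ and $-2t^3(3\rho+\rho^3)$. Lemma~\ref{lem:trial} and Eq.~\ref{eq:t} now give
\[
\Psi\le\omega^3\rho^2\Big[-\alpha+\frac12+\frac{\rho^2}{4}-\frac{\rho^4}{12}+O(\tau)\Big]\le\omega^3\rho^2\Big[-\alpha+\frac23+O(\tau)\Big]\le0\,,
\]
because $\alpha\ge\frac34$. This contradicts $\Psi>0$.
\end{proof}

\end{document}
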